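\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{A}{Theorem 5.1}
\newtheorem*{B}{Theorem 5.3}
\newtheorem*{C}{Theorem 4.3}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Filtrations and equivariant retracts]
{Filtrations of joins and Jaworowski's problem on equivariant retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant absolute retract; semifree action; filtration; Hilbert cube}
\subjclass[2020]{Primary: 54C55; Secondary: 54H15, 57N20, 57S10}

\begin{abstract}
Jaworowski asked whether a $G$-space with finitely many orbit types is an
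equivariant absolute retract as soon as all its fixed point sets are
absolute retracts. We show that the answer is negative for every nontrivial
compact Lie group $G$, even for semifree actions on the Hilbert cube. For
semifree actions with finite-dimensional fixed set we identify the missing
hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Preliminary Definitions}\label{S:intro}

Let $G$ be a compact Lie group. If $X$ is an equivariant absolute
neighbourhood retract ($G$-ANR), then the fixed point set $X^H$ of every
closed subgroup $H\subset G$ is an ANR. A theorem of J.~Jaworowski gives the
converse for finite-dimensional compacta with finitely many orbit
types~\cite{J1}, and so reduces a basic question of equivariant topology to
ordinary retract theory. The underlying extension theorem was generalized
in~\cite{J2} and~\cite{La}, where finiteness conditions are still imposed on
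the space over which a mapping is extended.

Whether the dimensional restriction can be removed is known as
{\it Jaworowski's problem} (see the survey~\cite{An3}):

\smallskip
{\it Let $X$ be a metrizable $G$-space with finitely many orbit types such
that $X^H$ is an AR (an ANR) for every closed subgroup $H\subset G$. Is $X$
a $G$-AR (a $G$-ANR)?}
\smallskip

\noindent
S.~Antonyan proved that an ANR is a $G$-ANR exactly when every $X^H$ is a
strong neighbourhood $H$-deformation retract of it~\cite{An2}. Thus the
problem is whether such deformations come for free. It is closely related to
the classification of actions on the Hilbert cube $Q$: an action on $Q$
which is free outside a single fixed point is conjugate to the standard one
if and only if its orbit space is an AR~\cite{WW},~\cite{BW}.

In this paper we solve Jaworowski's problem in the negative for every
nontrivial $G$. Two orbit types are enough. Recall that an action is
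{\it semifree} if it is free outside $X^G$. In this case the only fixed
point sets are $X$ and $X^G$.

\begin{A}
Let $G$ be a nontrivial compact Lie group and $F$ be a compact AR with more
than one point. There is a semifree action of $G$ on $Q$ with fixed set
homeomorphic to $F$ whose orbit space is not locally contractible. In
particular, $Q$ with this action is not a $G$-ANR.

There is also a semifree action of $G$ on $Q$ with fixed set homeomorphic to
$Q$ which is equivariantly locally contractible at every fixed point, but
whose orbit space is not an ANR.
\end{A}

As a consequence, $Q$ carries continuum many pairwise non-conjugate semifree
actions whose fixed set is an arc (Corollary~\ref{corcontinuum}). If
compactness is dropped, one fixed point suffices.

\begin{B}
Every nontrivial compact Lie group acts on the Hilbert space $l_2$ freely
outside a single fixed point in such a way that the orbit space is not
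locally contractible.
\end{B}

J.~van Mill and J.~West showed that the involutions $x\mapsto -x$ of $l_2$
and of $\R^\infty$ are not conjugate~\cite{MW}. The involution given by
Theorem~\ref{thmhilbert} is conjugate to neither of them, since both have
locally contractible orbit spaces. We do not settle the case of an action on
$Q$ with a single fixed point, which for $G=\Z_2$ is R.~D.~Anderson's problem
on involutions. It is the only fixed set among compact AR's that
Theorem~\ref{thmcube} leaves out.

Our method has a parallel in the theory of filtered multivalued mappings of
E.~Shchepin and N.~Brodsky~\cite{SB}, in the form given to it by N.~Brodsky,
A.~Chigogidze and A.~Karasev~\cite{BCK}. There a selection is produced from a
filtration whose consecutive inclusions are homotopically trivial. One step
of the filtration is spent on each skeleton of a cover, so the length of the
filtration has to match the order of the cover. A similar balance appears here in both
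directions.

Sections~\ref{S:joins} and~\ref{S:compact} contain the basic examples. We lay
filtrations of length $m=1,2,\dots$ along one arc, with steps of size $1/m$.
If the action is ignored, a single step contracts everything, and so the
resulting space is an AR. An equivariant contraction of a free $G$-space
needs a step for each skeleton of a trivializing cover of its orbit space. We
choose a free space for which $m$ steps are too few. The filtrations are made
of Milnor's joins~\cite{Mil}, and the obstruction is the characteristic class
familiar from the Borsuk--Ulam theorem. Theorem~\ref{thmlc} combines this
with the idea behind K.~Borsuk's locally contractible compactum which is not
an ANR~\cite[Chapter~V]{Bor}.

Section~\ref{S:deform} treats the situation where the filtrations are long
enough. The relevant condition is the following.

\begin{defin}
A $G$-space $X$ is {\it equivariantly locally contractible} at $y\in X^G$ if
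every neighbourhood $U$ of $y$ contains an invariant neighbourhood $V$ of $y$
such that the inclusion $V\subset U$ is $G$-homotopic to a constant mapping.
\end{defin}

This condition implies that $X/G$ is locally contractible at $y$. To verify
it for a given $U$, it is enough to find a $G$-homotopy of some invariant
neighbourhood of $y$ to a constant under which the track of $y$ lies in $U$.
As in the Hurewicz theorem of~\cite{BCK}, we run the induction over a cover
of a finite-dimensional parameter space and put no restriction on the
dimension of the fibers.

\begin{C}
Let $X$ be a metrizable semifree $G$-space such that $X$ and $X^G$ are ANR's
and $\dim X^G<\infty$. Then $X$ is a $G$-ANR if and only if it is
equivariantly locally contractible at every fixed point.
\end{C}

The two parts of Theorem~\ref{thmcube} show that neither local
contractibility nor finite-dimensionality of $X^G$ can be omitted here.

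Let us fix the terminology. Mappings are continuous and $I=[0,1]$. A
metrizable $G$-space $X$ is a {\it $G$-ANR} if every $G$-mapping into $X$ of a
closed invariant subset of a metrizable $G$-space extends equivariantly over
an invariant neighbourhood. A metrizable $G$-space has an invariant metric
and a metrizable orbit space. The {\it compact wedge} of a sequence of pointed
compacta $P^m$ is the one-point compactification of the topological sum of
the spaces $P^m\setminus\{*\}$. We give it a metric in which
$\operatorname{diam}P^m<1/m$. Any sequence of pointed homotopies of the spaces
$P^m$ defines a homotopy of their compact wedge.

We use the following known facts. For the first three see~\cite{Bor}
and~\cite{Hu}.
\begin{itemize}
\item[(F1)] A metric compactum is an ANR if for every $\ep>0$ its identity is
$\ep$-homotopic to a mapping which factors through an ANR.
\item[(F2)] A union of two compact ANR's (AR's) whose intersection is an ANR
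(AR) is an ANR (AR). Attaching a compact ANR to another one along a closed
ANR subset gives an ANR.
\item[(F3)] For a compact ANR $X$ and $\ep>0$, any two sufficiently close
mappings into $X$ are joined by an $\ep$-homotopy which is stationary where
they coincide.
\item[(F4)] The orbit space of a $G$-ANR is an ANR~\cite{An1}.
\item[(F5)] A free $G$-space which is an ANR is a $G$-ANR. Indeed, it is
covered by open tubes $G\times S$ with $S$ an ANR. These are $G$-ANR's, and so
is their union~\cite{Pa},~\cite{An1}.
\item[(F6)] A countably infinite product of nondegenerate compact AR's is
homeomorphic to $Q$~\cite{T1}. A countably infinite product of noncompact
Polish AR's is homeomorphic to $l_2$~\cite{T2}.
\end{itemize}

\section{Filtrations of joins}\label{S:joins}

In this section and the next one $G$ is a nontrivial compact Lie group.

\begin{lem}\label{lemBG}
There is a prime $p$ such that $H^d(BG;\Z_p)\ne0$ for arbitrarily large $d$.
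\end{lem}

\begin{proof}
Take a subgroup $C\subset G$ of prime order $p$ and a faithful unitary
representation of $G$. Its restriction to $C$ is a sum of characters, of
which some number $k\ge1$ are nontrivial. The $k$-th Chern class of the
representation therefore restricts to a nonzero multiple of $x^k$, where $x$
generates $H^2(BC;\Z_p)$. All powers of $x$ are nonzero, and hence so are all
powers of this Chern class.
\end{proof}

From now on cohomology means \v Cech cohomology with coefficients in this
field $\Z_p$. Let $E_i$ be the join of $i$ copies of $G$, with the diagonal
action. It is a compact $(i-2)$-connected polyhedron on which $G$ acts freely,
and $E_i\subset E_{i+1}$.

Fix $m\ge1$. Choose $d>\dim E_m$ and a nonzero class $\beta\in H^d(BG)$. Let
$E$ be a separate copy of $E_{d+2}$. Put
$$A_i=E_i\quad(1\le i\le m),\qquad A_{m+1}=E_m*\{o\},$$
where $G$ fixes the vertex $o$. Consider the pointed $G$-spaces
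$$T_i=(E*A_i)/A_i,\qquad T_1\subset T_2\subset\dots\subset T_{m+1}=T .$$
They are compact polyhedra. We write a point of $T$ as $[\nu,e,a]$, where
$e\in E$, $a\in A_{m+1}$, and $\nu\in I$ is the weight of $e$ in the join. So
$\nu$ is an invariant function on $T$. It vanishes only at the base point $*$,
and $\nu^{-1}(1)=E\subset T_1$. The coordinate $e$ is a $G$-mapping of
$T\setminus\{*\}$ to $E$, so the action on $T\setminus\{*\}$ is free. We agree
that $T_{m+2}=T$.

\begin{lem}\label{lemstep}
$(1)$ There is a (non-equivariant) homotopy $h_t\colon T\to T$ from the
identity to the constant mapping $*$ such that $\nu\circ h_t\le\nu$ and
$h_t(T_i)\subset T_{i+1}$ for all $t$ and $i$.

$(2)$ There is a $G$-homotopy of $T$ from the identity to $*$ which keeps $*$
fixed.
\end{lem}

\begin{proof}
(1) Write points of $A_{m+1}$ as $t_1g_1+\dots+t_mg_m+t_{m+1}o$, with $g_j$ in
the $j$-th copy of $G$. First transfer the weight $t_m$ linearly to $o$. Then,
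successively for $j=m-1,\dots,1$, transfer the weight $t_j$ linearly from the
element $g_j$ of the $j$-th copy to the same element of the $(j+1)$-st copy,
which at that moment carries no weight. Now the first copy carries no weight,
and we move linearly to a chosen point $a_0\in A_1$. This defines a
contraction $c_t$ of $A_{m+1}$ with $c_t(A_i)\subset A_{i+1}$ for $i\le m$.
The homotopy $h_t$ is $[\nu,e,c_t(a)]$ followed by $[(1-t)\nu,e,a_0]$.

(2) Move $a$ to $o$ along the lines of the cone $A_{m+1}$, and then decrease
$\nu$ to zero.
\end{proof}

The next lemma shows that the first $m$ terms of the filtration do not suffice
to contract $E$ equivariantly.

\begin{lem}\label{lemclass}
There is a class in $H^d(T_m/G,*)$ whose restriction to $E/G$ is nonzero. In
particular, the inclusion $E/G\subset T_m/G$ is not null-homotopic.
\end{lem}

\begin{proof}
For a free compact $G$-space $Z$ let $\beta(Z)\in H^d(Z/G)$ be the
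characteristic class defined by $\beta$. Since $E$ is $d$-connected, the
classifying mapping $E/G\to BG$ is injective on $H^d$. Thus $\beta(E)\ne0$.
On the other hand, $\beta(E_m)=0$, because $\dim(E_m/G)\le\dim E_m<d$.

The action on $E*E_m$ is free, and $\beta(E*E_m)$ restricts to $\beta(E)$ and
to $\beta(E_m)=0$ at the two ends of the join. So it is the image of a class in
$$H^d\bigl((E*E_m)/G,\,E_m/G\bigr)=H^d(T_m/G,*),$$
and this class restricts to $\beta(E)$ on $E/G$.
\end{proof}

When $m$ varies, we write $T^m$, $T^m_i$, $E^m$ and $h^m_t$ for the objects
just constructed.

\section{Compact $G$-spaces over an arc}\label{S:compact}

Let $\mathbf T$ be the compact wedge of the spaces $T^m$, $m\ge1$. Put
$$X_m=\bigcup_{i=1}^{m+1}\Bigl[\frac{i-1}{m},1\Bigr]\times T^m_i,\qquad
X=\bigcup_{m=1}^\infty X_m\subset I\times\mathbf T .$$
Thus the fiber of $X_m$ over $s\in I$ is $T^m_i$ with
$i=\lfloor ms\rfloor+1$. For $s<1$ it is contained in $T^m_m$. The space $X$ is
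a compactum with a semifree action of $G$, and $X^G=I\times\{*\}$. We identify
this arc with $I$.

\begin{lem}\label{lemAR}
The space $X$ is an AR. It admits a $G$-contraction which keeps the point
$1\in I$ fixed.
\end{lem}

\begin{proof}
The fibers of $X$ increase with $s$. So for every $k\ge1$ the formula
$$(s,x)\mapsto(\min\{s+t/k,1\},x),\qquad t\in I,$$
defines a $G$-homotopy of $X$. Let $m>k$, and let $T^m_i$ be the fiber of $X_m$
over $s$. Then the fiber of $X_m$ over $\min\{s+1/k,1\}$ contains $T^m_{i+1}$.
By Lemma~\ref{lemstep}(1), we may therefore continue the homotopy inside $X$
by applying $h^m_t$ to the coordinate $x\in T^m$ for all $m>k$
simultaneously, leaving the other points at rest.

The resulting homotopy has tracks of diameter at most $2/k$ and ends in
$X_1\cup\dots\cup X_k$. This finite union is an ANR by (F2). By (F1), $X$ is an
ANR.

For $k=1$ the first homotopy moves $X$ into $\{1\}\times\mathbf T$, which is
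$G$-contractible by Lemma~\ref{lemstep}(2). The point $1\in I$ does not move.
Being a contractible ANR, $X$ is an AR.
\end{proof}

\begin{thm}\label{thmarc}
The compact semifree $G$-space $X$ and its fixed set are AR's, but $X/G$ is
not locally contractible at any point $s\in I$ with $s<1$. In particular, $X$
is not a $G$-ANR.
\end{thm}

\begin{proof}
Let $U$ be the part of $X$ lying over $[0,1)$. Suppose that a neighbourhood
$V$ of $s$ in $X/G$ is contractible in $U/G$. For large $m$ the set $V$
contains $\{s\}\times E^m/G$. Project $X$ to $\mathbf T$ and collapse all
summands except $T^m$. This $G$-mapping sends $U$ into $T^m_m$ and is the
identity on $\{s\}\times E^m$. Hence $E^m/G$ is contractible in $T^m_m/G$,
contrary to Lemma~\ref{lemclass}. The last assertion follows from (F4).
\end{proof}

We now modify the example so that it becomes equivariantly locally
contractible. Write $Q=[-1,1]^\infty$ and $S^m=[-1,1]^m/\partial[-1,1]^m$. For
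$y\in Q$ let $\hat y_m\in S^m$ be the image of $(y_1,\dots,y_m)$. Let
$\mathbf T'$ be the compact wedge of the spaces $S^m\wedge T^m$, where $G$ acts
trivially on $S^m$. Put
$$X'_m=\{(s,y,\hat y_m\wedge x)\mid (s,x)\in X_m,\ y\in Q\},\qquad
X'=\bigcup_{m=1}^\infty X'_m\subset I\times Q\times\mathbf T' .$$
This is a compact semifree $G$-space with fixed set $I\times Q$.

\begin{thm}\label{thmlc}
The space $X'$ is an AR, and it is equivariantly locally contractible at every
fixed point. Its orbit space is not an ANR, so $X'$ is not a $G$-ANR.
\end{thm}

\begin{proof}
Let $\partial_m=\{y\in Q\mid\hat y_m=*\}$. The space $X'_m$ is obtained by
attaching $X_m\times Q$ to $I\times Q$ along
$(I\times Q)\cup(X_m\times\partial_m)$ by means of the projection. Two
different spaces $X'_m$ meet in $I\times Q$. By (F2), all finite unions of them
are ANR's. Apply the homotopies of Lemma~\ref{lemAR} to the coordinates $s$
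and $x$, keeping $y$ fixed. They show that $X'$ is an ANR which deforms into
$\{1\}\times Q$. So $X'$ is an AR.

Consider a fixed point $z=(s^0,y^0)$ and its neighbourhood $U$. If some
coordinate of $y^0$ equals $\pm1$, let $j$ be the first such index. Otherwise
take $j$ so large that $U$ contains every point obtained from $z$ by changing
the coordinate $y_j$. In both cases $|y^0_i|<1$ for $i<j$. By symmetry we may
assume that $y^0_j>-1$.

Let $y^t$ be the point $y$ with $y_j$ replaced by $(1-t)y_j+t$. On the invariant
open set $\{y_j>-1\}$ of $X'$ consider the $G$-homotopy
$$(s,y,\hat y_m\wedge x)\mapsto(s,y^t,\hat y^t_m\wedge x).$$
It is well defined, since $y\in\partial_m$ and $y_j>-1$ imply
$y^t\in\partial_m$. It is continuous on each $X'_m$, and therefore on their
union, because the summands of $\mathbf T'$ shrink to a point. The track of $z$
lies in $U$ and ends at a fixed point $z'$. At $t=1$ all pieces $X'_m$ with
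$m\ge j$ are mapped into $I\times Q$.

It remains to contract a neighbourhood of $z'$ in
$(I\times Q)\cup X'_1\cup\dots\cup X'_{j-1}$, keeping $z'$ fixed. Near $z'$ we
have $\hat y_m\ne *$ for all $m<j$. So the coordinate $x=[\nu,e,a]$ is well
defined and continuous there, and $\nu<1$. Replacing $\nu$ by $(1-t)\nu$
deforms this neighbourhood equivariantly into $I\times Q$, where we contract
linearly to $z'$. Thus $X'$ is equivariantly locally contractible at $z$.

Suppose now that $X'/G$ is an ANR. Regard $[-1,1]^m$ as a subset of $Q$ and
consider two mappings of $[-1,1]^m\times(E^m/G)$ into $X'/G$, induced by
$$(y,e)\mapsto(0,y,\hat y_m\wedge e)\qquad\text{and}\qquad(y,e)\mapsto(0,y,*).$$
The distance between them tends to zero as $m\to\infty$, and they coincide for
$y\in\partial[-1,1]^m$. By (F3), for large $m$ they are joined by a homotopy
which is stationary for such $y$ and stays in the set $\{s<1\}$. Projecting to
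the $m$-th summand of $\mathbf T'$, we see that the inclusion
$$S^m\wedge(E^m/G)_+\longrightarrow S^m\wedge(T^m_m/G)$$
is null-homotopic. Here the subscript $+$ denotes a disjoint base point. But by
Lemma~\ref{lemclass} and the suspension isomorphism this inclusion is nonzero
in reduced cohomology. So $X'/G$ is not an ANR, and (F4) completes the proof.
\end{proof}

\section{Equivariant deformation theorem}\label{S:deform}

In this section $G$ is any compact Lie group, possibly trivial. Let $F$ be a
closed subset of a metrizable $G$-space $X$ on which $G$ acts trivially. By a
{\it strong deformation to $F$} we mean a $G$-homotopy
$h\colon U\times I\to X$ of an invariant open neighbourhood $U$ of $F$ such
that $h_0$ is the inclusion, $h_1(U)\subset F$, and $h_t|_F=\id$ for all $t$.

The following lemma is due to A.~Kruse and P.~Liebnitz~\cite{KL} for the
trivial group; for the equivariant case compare~\cite{An2}. We include the
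proof.

\begin{lem}\label{lemKL}
Suppose that $F$ is an ANR, $X\setminus F$ is a $G$-ANR, and there is a strong
deformation to $F$. Then $X$ is a $G$-ANR.
\end{lem}

\begin{proof}
Let $A$ be a closed invariant subset of a metrizable $G$-space $Z$ and
$f\colon A\to X$ be a $G$-mapping. We use invariant metrics. Put $B=f^{-1}(F)$;
we may assume that $B\ne\emptyset$. Extend $f|_{A\setminus B}$ to a $G$-mapping
$f'\colon O\to X\setminus F$ of an invariant open subset
$O\subset Z\setminus B$.

Shrink $O$ to the open invariant set of those $z$ for which there is
$a\in A\setminus B$ such that both $d(z,a)$ and $d(f'(z),f(a))$ are less than
$d(z,B)$. This set still contains $A\setminus B$, and now $f'$ and $f|_B$
together form a continuous mapping of $O\cup B$.

Let $N\subset O$ be an invariant neighbourhood of $A\setminus B$ which is closed
in $Z\setminus B$, and let $N_1$ be its boundary in $Z\setminus B$. Choose closed
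invariant neighbourhoods $M'$ and $M$ of $B$ with $M'\subset\Int M$ and
$f'(N\cap M)\subset U$. Take an invariant function $\tau\colon N\to I$ which
equals $1$ on $N_1\cap M'$ and vanishes on $A\setminus B$ and on
$N\setminus\Int M$. Define $g\colon N\cup B\to X$ to be $f$ on $B$,
$h(f'(z),\tau(z))$ on $N\cap M$, and $f'$ on the rest of $N$. This $G$-mapping
extends $f$. It is continuous at the points of $B$ because $h_t|_F=\id$.

The closed set $C=B\cup(N_1\cap M')$ is mapped by $g$ into $F$. Passing to the
orbit space, we extend $g|_C$ to an invariant mapping $g'\colon V\to F$ of an
invariant open neighbourhood of $C$. On the neighbourhood
$\Int N\cup(V\cap\Int M')$ of $A$ use $g$ at the points of $N\cup B$ and $g'$ at
the points outside $\Int N$. The two rules overlap only in $C$, so they define
the required extension.
\end{proof}

\begin{lem}\label{lemdeform}
Suppose that $F=X^G$ is an ANR with $\dim F=n<\infty$, and that $X$ is
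equivariantly locally contractible at every point of $F$. Then there is a
strong deformation to $F$.
\end{lem}

\begin{proof}
Fix a bounded invariant metric on $X$, and denote the open $\ep$-ball about $y$
by $O(y,\ep)$. Since $F$ is closed in $X/G$, there is an invariant retraction
$r\colon U_0\to F$ of an invariant open neighbourhood. Put $W=U_0\setminus F$
and define an invariant mapping
$$\varphi\colon W\to F\times(0,\infty),\qquad
\varphi(x)=\bigl(r(x),d(x,r(x))\bigr).$$
For $y\in F$, a point $x\in W$ tends to $y$ if and only if $\varphi(x)$ tends to
$(y,0)$.

Take a locally finite open cover $\Sigma$ of $F\times(0,\infty)$ of order at most
$n+2$ which refines the cover by the balls of radius $t/4$ about the points
$(y,t)$. For a simplex $\sigma$ of the nerve of $\Sigma$ let $\cap\sigma$ be the
intersection of its vertices, and put $W_\sigma=\varphi^{-1}(\cap\sigma)$.

By induction on dimension we declare some simplices {\it good} and define for
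them $G$-mappings
$$H_\sigma\colon W_\sigma\times|\sigma|\times I\to X,\qquad
H_\sigma(x,b,0)=x,\quad H_\sigma(x,b,1)=r(x),$$
which agree with the mappings of the faces. Suppose that all proper faces of
$\sigma$ are good. Then the mapping is already prescribed on
$W_\sigma\times\partial(|\sigma|\times I)$. If it has an equivariant extension,
call $\sigma$ good. In this case choose $H_\sigma$ so that the diameter of its
image is at most twice the infimum of the diameters over all such extensions.
This is possible, since the infimum is positive when $W_\sigma\ne\emptyset$.

\smallskip
{\it Claim.} For every $k$, every $y\in F$ and every $\ep>0$ there is $\delta>0$
with the following property. If $\dim\sigma\le k$ and $\cap\sigma$ meets the
$\delta$-neighbourhood of $(y,0)$, then $\sigma$ is good and the image of
$H_\sigma$ lies in $O(y,\ep)$.
\smallskip

{\it Proof of the claim.} For $k=-1$ there is nothing to prove. Assume the claim
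for $k-1$. Choose $\eta<\ep/5$ such that $O(y,\eta)$ is $G$-contractible in
$O(y,\ep/5)$. By the inductive assumption and the choice of $\Sigma$, if $\delta$
is small enough, then all proper faces of $\sigma$ are good and the prescribed
mapping of $W_\sigma\times\partial(|\sigma|\times I)$ takes its values in
$O(y,\eta)$. The ball $|\sigma|\times I$ is a cone over its boundary. So the
contraction gives an equivariant extension with image in $O(y,\ep/5)$. Therefore
$\sigma$ is good, and the image of $H_\sigma$ has diameter at most $4\ep/5$. If
nonempty, this image meets $O(y,\eta)$, and so it lies in $O(y,\ep)$. The claim is
proved.

\smallskip
For $x\in W$ let $\sigma(x)$ be the simplex formed by all elements of $\Sigma$
containing $\varphi(x)$. By the claim for $k=n+1$, there is an invariant open
neighbourhood $U\subset U_0$ of $F$ such that $\sigma(x)$ is good for all
$x\in U\setminus F$. Take a partition of unity whose closed supports lie in the
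corresponding elements of $\Sigma$, and let $\kappa$ be the associated mapping
into the nerve. Put
$$h(x,t)=H_{\sigma(x)}\bigl(x,\kappa(\varphi(x)),t\bigr)\ \text{ for }
x\in U\setminus F,\qquad h(y,t)=y\ \text{ for }y\in F .$$
For $x'$ close to $x\in U\setminus F$ we have $x'\in W_{\sigma(x)}$ and
$\kappa(\varphi(x'))\in|\sigma(x)|$. Hence $h(x',t)$ can be computed with the
single mapping $H_{\sigma(x)}$, and $h$ is continuous at $(x,t)$. Continuity on
$F\times I$ follows from the claim.
\end{proof}

\begin{thm}\label{thmpositive}
Let $X$ be a metrizable semifree $G$-space such that $X$ and $X^G$ are ANR's
and $\dim X^G<\infty$. Then $X$ is a $G$-ANR if and only if it is
equivariantly locally contractible at every fixed point.
\end{thm}

\begin{proof}
Let $X$ be a $G$-ANR and $y\in X^G$. Consider the $G$-mapping of
$(X\times\{0,1\})\cup(\{y\}\times I)$ which is the identity on $X\times\{0\}$ and
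equals $y$ elsewhere. Its extension over a neighbourhood in $X\times I$ contracts
a neighbourhood of $y$ and keeps $y$ fixed.

Conversely, $X\setminus X^G$ is a $G$-ANR by (F5). So Lemmas~\ref{lemdeform}
and~\ref{lemKL} apply.
\end{proof}

\section{Applications to the Hilbert cube and the Hilbert space}\label{S:appl}

Let $G$ again be nontrivial. Denote by $Q_G$ the product of countably many
copies of the cone over $G$. The action on $Q_G$ is free outside a single fixed
point, at which $Q_G$ is equivariantly locally contractible. For $G=\Z_2$ it is
the involution $y\mapsto-y$ of $Q$.

If $Z$ is a semifree $G$-space, then so is $Z\times Q_G$. It has the same fixed
set, and its orbit space retracts onto $Z/G$. If $Z$ is a compact AR, then
$Z\times Q_G$ is homeomorphic to $Q$ by (F6).

\begin{thm}\label{thmcube}
Let $G$ be a nontrivial compact Lie group and $F$ be a compact AR with more
than one point. There is a semifree action of $G$ on $Q$ with fixed set
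homeomorphic to $F$ whose orbit space is not locally contractible. In
particular, $Q$ with this action is not a $G$-ANR.

There is also a semifree action of $G$ on $Q$ with fixed set homeomorphic to
$Q$ which is equivariantly locally contractible at every fixed point, but
whose orbit space is not an ANR.
\end{thm}

\begin{proof}
Choose an arc in $F$ and identify it with the fixed set of the space $X$ of
Theorem~\ref{thmarc}. The union $Z=X\cup F$, with the trivial action on $F$, is a
compact AR by (F2). Since $F$ retracts onto the arc, $X/G$ is a retract of $Z/G$,
and hence of $(Z\times Q_G)/G$. Local contractibility passes to retracts. So
$Z\times Q_G$ has the required properties.

For the second assertion take $X'\times Q_G$, where $X'$ is the space of
Theorem~\ref{thmlc}.
\end{proof}

\begin{cor}\label{corcontinuum}
Every nontrivial compact Lie group has continuum many pairwise non-conjugate
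semifree actions on $Q$ whose fixed set is an arc.
\end{cor}

\begin{proof}
For $n\ge1$ let $J_n=[2^{-2n-1},2^{-2n}]\subset I$. Given
$\omega\in\{0,1\}^{\mathbb N}$, attach to $I$ a copy of $X$ along each $J_n$,
identifying $X^G$ with $J_n$ by an increasing homeomorphism if $\omega_n=0$ and
by a decreasing one if $\omega_n=1$. Let the diameters of the copies tend to
zero. Each copy admits a (non-equivariant) strong deformation retraction onto
its arc, since both are AR's. By (F1) and (F2), the resulting compactum
$Z_\omega$ is an AR.

Let $D_\omega\subset I$ be the set of fixed points at which
$(Z_\omega\times Q_G)/G$ is not locally contractible. This orbit space retracts
onto each copy of $X/G$. So by Theorem~\ref{thmarc} the set $D_\omega$ contains all
of $J_n$ except possibly the end corresponding to $1\in X^G$. That end is not in
$D_\omega$, by the $G$-contraction of Lemma~\ref{lemAR}. Nor does $D_\omega$
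contain any positive point outside the arcs $J_n$.

Thus $D_\omega\setminus\{0\}$ is a sequence of half-open intervals converging to
$0$, whose missing ends record $\omega$. A conjugacy between
$Z_\omega\times Q_G$ and $Z_{\omega'}\times Q_G$ gives a homeomorphism of $I$
carrying $D_\omega$ onto $D_{\omega'}$. It fixes $0$, hence is increasing and
preserves each $J_n$. Therefore $\omega=\omega'$.
\end{proof}

\begin{thm}\label{thmhilbert}
Every nontrivial compact Lie group acts on the Hilbert space $l_2$ freely
outside a single fixed point in such a way that the orbit space is not
locally contractible.
\end{thm}

\begin{proof}
Let $Y_m$ be obtained from $X_m$ by collapsing the fixed arc to a point $*$.
Define an invariant function on $Y_m$ by
$$|(s,x)|=2^{-m(1-s)}\,\nu(x).$$
It vanishes only at $*$. Let $Y$ be the union of the spaces $Y_m$ with their base
points identified. We topologize it so that $Y\setminus\{*\}$ is the topological
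sum of the spaces $Y_m\setminus\{*\}$, and the sets $\{|z|<\ep\}$ form a base at
$*$. Then $G$ acts on $Y$ continuously, and freely outside $*$.

The space $Y$ is Polish. Indeed, take embeddings $j_m$ of $Y_m$ into the unit ball
of $l_2$, and send $z\in Y_m$ to $|z|\cdot(1,j_m(z))\in\R\oplus l_2$. Placing these
images in mutually orthogonal summands, we obtain a closed embedding of $Y$ into a
separable Hilbert space.

On each $Y_m$ first move $s$ to $\min\{s+1/m,1\}$ and then apply $h^m_t$ to $x$.
During this homotopy $|z|$ is at most doubled, by Lemma~\ref{lemstep}(1). So we get
a continuous contraction of $Y$ which keeps $*$ fixed. The space
$Y\setminus\{*\}$ is an ANR. By Lemma~\ref{lemKL} for the trivial group, $Y$ is an
AR.

Put $U=\{|z|<1/2\}$. For each $m$ define a $G$-mapping $q_m\colon U\to T^m$ which
sends $Y_k\cap U$ to $*$ for $k\ne m$, and is given on $Y_m\cap U$ by
$$q_m\bigl(s,[\nu,e,a]\bigr)=\bigl[\max\{2\nu-1,0\},e,a\bigr].$$
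It is continuous, being constant near $*$. Its image lies in $T^m_m$: for $s<1$
we have $a\in A_m$, and for $s=1$ the condition $|z|<1/2$ gives $\nu<1/2$. For
$m\ge2$ the mapping $q_m$ is the identity on $\{0\}\times E^m$, where
$|z|=2^{-m}$. Every neighbourhood of $*$ contains this set for large $m$. By
Lemma~\ref{lemclass}, no neighbourhood of $*$ in $Y/G$ is contractible in $U/G$.

Finally, multiply $Y$ by countably many copies of the open cone
$\bigl(G\times[0,\infty)\bigr)/\bigl(G\times\{0\}\bigr)$. The product is
homeomorphic to $l_2$ by (F6). The action on it is free outside a single point,
and its orbit space retracts onto $Y/G$.
\end{proof}

\end{document}
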